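\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\TBA}{\mathcal{BA}}
\newcommand{\TC}{\mathcal{C}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\TD}{\mathcal{D}}
\newcommand{\TMD}{\mathcal{MD}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\QCSP}{QCSP}
\DeclareMathOperator{\proj}{pr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nothm}{Informal Claim}
\newtheorem*{MainAgain}{Theorem~\ref{THMMain}}
\newtheorem*{StandardAgain}{Theorem~\ref{THMStandard}}
\newtheorem*{HellyAgain}{Theorem~\ref{THMHelly}}

\begin{document}

\title{A Helly theorem for Taylor algebras and\\ quantified constraints with bounded alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\small
\tableofcontents
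\newpage

\begin{abstract}
We prove a Helly theorem for finite idempotent Taylor algebras: every family of subuniverses of $\mathbf A^n$ with empty intersection has $O(n)$ members with empty intersection. For every other finite idempotent algebra $2^n$ members may be needed. The proof rests on Zhuk's theory of strong subalgebras and globally defined linear congruences.
We deduce that the Quantified Constraint Satisfaction Problem with a fixed number of alternations is in coNP for every constraint language with an idempotent weak near-unanimity polymorphism. We also classify Chen's existentially restricted QCSP on all finite domains: with $t\ge 2$ quantifier blocks it is in P, coNP-complete, or complete for the $t$-th level of the polynomial hierarchy.
\end{abstract}

\section{Introduction}

The Quantified Constraint Satisfaction Problem (QCSP) asks for the truth value of a conjunction of constraints preceded by arbitrary quantifiers. To tell the easy cases from the hard ones, one fixes a finite set $A$ and a finite set $\Gamma$ of relations on $A$, \emph{the constraint language}. An instance of $\QCSP(\Gamma)$ is a sentence
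\begin{equation}
Q_1Z_1\,Q_2Z_2\dots Q_tZ_t\;\;\bigl(R_1(\dots)\wedge\dots\wedge R_s(\dots)\bigr),\tag{$*$}
\end{equation}
where $R_1,\dots,R_s\in\Gamma$, the $Z_i$ are possibly empty blocks of variables, the quantifiers alternate, and $Q_t=\exists$. If the number $t$ of blocks is fixed, we write $\QCSP_t(\Gamma)$. This problem belongs to $\Sigma_t^P$ for odd $t$ and to $\Pi_t^P$ for even $t$. The case $t=1$ is the Constraint Satisfaction Problem $\CSP(\Gamma)$, whose complexity is described in terms of the following two notions.

\emph{A polymorphism} of $\Gamma$ is an operation on $A$ under which every relation of $\Gamma$ is closed, the operation being applied to tuples coordinatewise. \emph{A weak near-unanimity (WNU) operation} is an operation $w$ of arity at least 2 for which the value $w(x,\dots,x,y,x,\dots,x)$ does not depend on the position of $y$. An operation is \emph{idempotent} if it returns $x$ on $(x,\dots,x)$.

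\begin{thm}[\cite{Bulatov,ZhukJACM}]\label{THMCSP}
If $\Gamma$ has a WNU polymorphism, then $\CSP(\Gamma)$ is in P. Otherwise, it is NP-complete.
\end{thm}

Tractability does not survive arbitrary quantification: $\QCSP(\Gamma)$ can be PSPACE-complete even for a language with a semilattice polymorphism \cite{Games}. Bounded alternation behaves differently. Chen \cite{ChenRestricted} found three families of tractable languages for which the problem stays in coNP however large the fixed number $t$ is. In this paper we show that the same happens for all tractable languages.

A sentence $(*)$ can be unfolded into an exponentially large instance of the CSP that has one part for every play of the universal player. To put the problem in coNP it is enough to show that if this instance has no solutions, then polynomially many of its parts already have none. For languages with few subpowers \cite{BIMMVW} there is a direct reason for this: a decreasing chain of invariant relations of arity $n$ has polynomial length. For all other tractable languages there are exponentially long chains, so we cannot afford to follow the whole solution set while constraints are being added.

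We follow a single solution instead. Zhuk \cite{ZhukSimplified} showed that a domain can be reduced to one element by steps each of which either passes to a strong subuniverse or intersects with a block of a congruence of the \emph{original} domain. He also described all the ways in which a relation can become empty under such reductions. Since the congruences are global, the reason why a relation misses a tuple obtained by these reductions can be seen in a small amount of information about the unreduced relation. We show that $O(n)$ constraints are enough to stabilize this information.

The next two subsections state the results.

\subsection{Quantified constraints with bounded alternation}

In the standard model a universal variable may occur in any position of a constraint, and we need the polymorphism to be idempotent.

\begin{thm}\label{THMStandard}
Suppose $\Gamma$ has an idempotent WNU polymorphism. Then $\QCSP_t(\Gamma)$ is in coNP for every $t$.
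\end{thm}

If $\Gamma$ contains all the constant relations $\{a\}$, then all its polymorphisms are idempotent, and in the absence of a WNU already $\QCSP_1(\Gamma)$ is NP-hard. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, Theorem~\ref{THMStandard} describes all languages with constants for which the problem is in coNP.

Chen \cite{ChenRestricted} introduced a model in which the language restricts only the existential variables. \emph{A guarded constraint} over $\Gamma$ is an implication
$$(y_1=a_1\wedge\dots\wedge y_m=a_m)\Rightarrow R(x_1,\dots,x_r),$$
where $m\ge0$, the $y_i$ are universal variables, $a_i\in A$, the $x_j$ are existential variables, and $R\in\Gamma$. Its left-hand side is \emph{the guard}. Using guarded constraints in $(*)$ we obtain the \emph{existentially restricted} problems $\QCSP^\exists(\Gamma)$ and $\QCSP^\exists_t(\Gamma)$. Chen classified bounded alternation in this model on two-element domains. We give the classification for all finite domains.

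We say that $\Gamma$ has \emph{finite duality} if for some $N$ every unsatisfiable instance of $\CSP(\Gamma)$ has an unsatisfiable subinstance with at most $N$ constraints. Such a language always has a WNU polymorphism \cite{LLT}.

\begin{thm}\label{THMMain}
Suppose $\Gamma$ is a finite set of relations on a finite set and $t\ge2$.
\begin{enumerate}
\item If $\Gamma$ has finite duality, then $\QCSP^\exists(\Gamma)$, and hence $\QCSP_t^\exists(\Gamma)$, is in P.
\item If $\Gamma$ has a WNU polymorphism but not finite duality, then $\QCSP_t^\exists(\Gamma)$ is coNP-complete.
\item If $\Gamma$ has no WNU polymorphism, then $\QCSP_t^\exists(\Gamma)$ is $\Sigma_t^P$-complete for odd $t$ and $\Pi_t^P$-complete for even $t$.
\end{enumerate}
In cases 2 and 3, $\QCSP^\exists(\Gamma)$ is PSPACE-complete.
\end{thm}

The difficult part is the membership in coNP in case 2. We prove that a false sentence with $n$ existential variables and $k$ universal blocks is refuted by at most $(cn)^k$ plays of the universal player, where $c$ depends only on $|A|$ (Theorem~\ref{THMFewPlays}).

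\subsection{A Helly theorem for Taylor algebras}

A finite idempotent algebra is \emph{Taylor} if it has a WNU term operation. \emph{The Helly number} $h_{\mathbf A}(n)$ is the least $h$ such that every family of subuniverses of $\mathbf A^n$ with empty intersection has a subfamily of size at most $h$ with empty intersection.

\begin{thm}\label{THMHelly}
Suppose $\mathbf A$ is a finite idempotent algebra and $n\ge1$. If $\mathbf A$ is Taylor, then
$$h_{\mathbf A}(n)\le\bigl(|A|^2+2^{|A|+1}\bigr)\cdot n.$$
Otherwise, $h_{\mathbf A}(n)\ge 2^n$.
\end{thm}

Linear growth is optimal, as the $n+1$ conditions $x_1=a$, $x_1=x_2$, \dots, $x_{n-1}=x_n$, $x_n=b$ with $a\ne b$ show. Theorem~\ref{THMHelly} implies that over a language with a WNU polymorphism every minimal unsatisfiable instance with $n$ variables has $O(n)$ constraints, whatever their arities are. For linear equations, Horn clauses and 2-clauses this is well known, for three different reasons.

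The proof has two steps, whose formal versions are Lemma~\ref{LEMForks} and Theorem~\ref{THMCommonTuple}. A fork of a relation is a pair of values that can follow the same prefix in two of its tuples.

\begin{nothm}\label{ICForks}
Suppose $S\subseteq R$ are invariant relations with the same forks, and $s\in R$ is obtained by Zhuk's reductions. If every pair of entries of $s$ occurs in a tuple of $S$, then $s\in S$.
\end{nothm}

\begin{nothm}\label{ICAcyclic}
Suppose several invariant subrelations of $R$ have the same forks as $R$, and the implications $(x_i\in X)\Rightarrow(x_j\in X')$ that hold in them form no cycle of conditions inequivalent on $R$. Then the reductions can be chosen so that Informal Claim~\ref{ICForks} applies to all these subrelations with the same $s$.
\end{nothm}

Let $R$ be the intersection of the relations selected so far. If some further relation destroys a fork of $R$, we select it. If $r$ relations form a cycle of implications, we select all of them, which makes $r$ different conditions $x_i\in X$ equivalent. There are only $O(n)$ forks and $O(n)$ conditions, so the process stops after $O(n)$ selections. If $R$ were still nonempty, the two claims would give a tuple common to the whole family.

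\subsection{History}

Chen \cite{ChenRestricted} proved the coNP bound for languages preserved by a set function, a near-unanimity operation, or a Mal'tsev operation, and derived the two-element classification from these cases. To the best of our knowledge the general case has remained open since then; see \cite{ChenSurvey} for a survey of the area. Small sets of universal plays are also central to Zhuk's dichotomy between $\Pi_2^P$ and PSPACE \cite{ZhukQCSP}. There the alternation is unbounded and small sets are found for languages that are not PSPACE-hard, while our bound also covers PSPACE-complete languages. We do not decide which of the problems in Theorem~\ref{THMStandard} are in P. For unbounded alternation this question is intricate already on three elements \cite{Monsters}.

The algebraic results we rely on are those of \cite{ZhukSimplified}, which builds on \cite{ZhukJACM,ZhukStrong}. The way we split a relation into two parts in Lemma~\ref{LEMForks} follows the proof of Lemma~38 in \cite{ZhukSimplified}. Forks come from the compact representations of Bulatov and Dalmau \cite{BD} and of Berman et al.\ \cite{BIMMVW}. Propagating subsets along paths and choosing a terminal component is an idea of Barto and Kozik \cite{BKwidth}. Lemma~\ref{LEMReduct} is a version of a result on minimal Taylor algebras \cite{Minimal}. The lower bounds combine known gadgets, which we credit where they are used.

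\subsection{Structure of the paper}

Section~\ref{SECStrong} recalls the part of Zhuk's theory that we need. Section~\ref{SECHelly} proves the Helly theorem. Section~\ref{SECQCSP} derives the results on quantified constraints and uses nothing from Section~\ref{SECHelly} except Theorem~\ref{THMHelly}. The theorems of the introduction are repeated where they are proved.

\section{Strong and dividing subuniverses}\label{SECStrong}

We first fix the notation and define the types of subuniverses. Then we list their known properties, and finish with two auxiliary lemmas.

\subsection{Auxiliary definitions}

\textbf{Algebras and relations.}
In Sections~\ref{SECStrong} and~\ref{SECHelly} algebras are finite, idempotent and Taylor, unless stated otherwise. We use the same letter for a subuniverse and for the algebra on it, and we count the empty set as a subuniverse. We write $[n]$ for $\{1,\dots,n\}$ and $\proj_I$ for the projection onto the coordinates in $I$. The notation $Q\le_{sd}P_1\times\dots\times P_k$ means that $Q$ is a subuniverse of the product and $\proj_i(Q)=P_i$ for all $i$. A relation \emph{meets} a set if they intersect, and \emph{misses} it otherwise. A subdirect binary relation can be drawn as a bipartite graph. Its \emph{rectangular closure} consists of the pairs whose two entries lie in the same connected component.

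\textbf{Instances and reductions.}
\emph{An instance} $\mathcal I$ has a domain $P_x$ for every variable $x$ and a set of constraints, each of which is a subuniverse of the product of the domains of its variables. It is \emph{1-consistent} if all these relations are subdirect. \emph{A reduction} $B$ chooses a subuniverse $B_x$ of every $P_x$. It is \emph{nonempty} if all $B_x$ are nonempty, and \emph{1-consistent} if restricting the instance to $B$ gives a 1-consistent instance.

\textbf{Tree-coverings.}
\emph{A tree-covering} of $\mathcal I$ is an instance $\Upsilon$ whose variables are copies of variables of $\mathcal I$, whose constraints are copies of constraints of $\mathcal I$, and whose incidence graph has no cycles. A copy has the same domain as the original, and every reduction of $\mathcal I$ is applied to $\Upsilon$ in the same way. If $B$ is a nonempty 1-consistent reduction, then every solution in $B$ of a connected part of $\Upsilon$ extends to a solution of $\Upsilon$ in $B$. In particular, if $\mathcal I$ is 1-consistent, then the solution set of $\Upsilon$ is subdirect.

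\subsection{Definition of strong subuniverses}

The definitions in this subsection are from \cite{ZhukSimplified}. A subuniverse $C$ of $B$ is \emph{absorbing} if some term operation takes its value in $C$ whenever all the arguments are in $B$ and at most one of them is outside $C$. A congruence $\sigma$ on $P$ is \emph{irreducible} if among the subuniverses of $P^2$ that properly contain $\sigma$ and are unions of products of $\sigma$-blocks there is a least one. We denote it by $\sigma^*$.

\textbf{Four types.}
Let $\varnothing\ne C\subsetneq B$ be subuniverses of $P$. We write $C<_T^PB$ in the following cases.
\begin{itemize}
\item $T=\TBA$ (\emph{binary absorbing}): $C$ is absorbing in $B$ with a binary term.
\item $T=\TC$ (\emph{central}): $C$ is absorbing in $B$, and for no $a\in B\setminus C$ is the pair $(a,a)$ generated by $(\{a\}\times C)\cup(C\times\{a\})$.
\item $T=\TS$: $C$ contains a subuniverse that is both binary absorbing and central in $B$.
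\item $T=\TD$ (\emph{dividing}): $C$ is the intersection of $B$ with a block of an irreducible congruence $\sigma$ on $P$ such that $B^2\subseteq\sigma^*$ and $B/\sigma$ has no binary absorbing or central subuniverse.
\end{itemize}
Thus, subuniverses of all four types are proper and nonempty. Zhuk splits the type $\TD$ into the linear type and the PC type, but we will not need to distinguish them. Only the type $\TD$ depends on $P$, and we omit the superscript when it is clear.

\textbf{Chains.}
We write $B\lll P$ if there is \emph{a chain}
$$B=B_\ell<_{T_\ell}^PB_{\ell-1}<_{T_{\ell-1}}^P\dots<_{T_1}^PB_0=P,$$
where $\ell\ge0$ and each step has one of the four types. For a reduction, $B\lll P$ means that $B_x\lll P_x$ for all $x$. We write $C\le_{\TMD}^PB$ if $C=B$ or $C$ is a nonempty intersection of dividing subuniverses of $B$.

\subsection{Properties of strong subuniverses}

The following statements are proved in Sections~3 and~5 of \cite{ZhukSimplified} or quoted there from \cite{ZhukStrong}. We give only the special cases we use.

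\begin{lem}[\cite{ZhukSimplified}, Lemmas 13 and 23]\label{LEMExistence}
Suppose $B\lll P$.
\begin{enumerate}
\item[(a)] If $|B|>1$, then $B$ has a subuniverse of type $\TBA$, $\TC$, or $\TD$.
\item[(b)] If $C\le_{\TMD}^PB$, then $C\lll P$.
\end{enumerate}
\end{lem}

\begin{lem}[\cite{ZhukSimplified}, Corollary 18 and Lemma 19]\label{LEMRelations}
Suppose $Q\le_{sd}P_1\times\dots\times P_k$.
\begin{enumerate}
\item[(a)] If $C_i\le_{\TMD}^{P_i}B_i\lll P_i$ for all $i$ and $Q$ meets $\prod_iC_i$, then
$$\textstyle Q\cap\prod_iC_i\;\le_{\TMD}^Q\;Q\cap\prod_iB_i\;\lll\;Q.$$
\item[(b)] If $C<_{\TC}P_1$, then $\{q_k\mid q\in Q,\ q_1\in C\}$ is equal to $P_k$ or is central in $P_k$.
\end{enumerate}
\end{lem}

The next two statements are the ones that depend on the congruences being global. Their hypotheses concern reductions of arbitrary depth, while $Q$ only has to be subdirect in the original domains.

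\begin{thm}[\cite{ZhukSimplified}, Corollary 22]\label{THMIntersection}
Suppose
\begin{enumerate}
\item $Q\le_{sd}P_1\times\dots\times P_k$, where $k\ge2$;
\item $C_i<_{T_i}^{P_i}B_i\lll P_i$ for every $i\in[k]$;
\item $Q$ misses $C_1\times\dots\times C_k$, but meets this product after any one $C_j$ is replaced by $B_j$.
\end{enumerate}
Then all $T_i$ equal $\TBA$, or all $T_i$ equal $\TD$, or $k=2$ and $T_1=T_2=\TC$.
\end{thm}

\begin{lem}[\cite{ZhukSimplified}, Lemma 24]\label{LEMRectangular}
Suppose $Q\le_{sd}P_1\times P_2$ and $C_i\le_{\TMD}^{P_i}B_i\lll P_i$ for $i=1,2$. If $Q$ meets $B_1\times B_2$ and the rectangular closure of $Q$ meets $C_1\times C_2$, then $Q$ meets $C_1\times C_2$.
\end{lem}

\begin{lem}[\cite{ZhukSimplified}, Lemmas 31, 35 and Corollary 36]\label{LEMConsistent}
Suppose $\mathcal I$ is a 1-consistent instance with domains $P_x$, and $B\lll P$ is a reduction.
\begin{enumerate}
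\item[(a)] If every tree-covering of $\mathcal I$ has a solution in $B$, then $B$ contains a nonempty 1-consistent reduction $B'\lll P$.
\item[(b)] Suppose $B$ is 1-consistent, no $B_x$ has a subuniverse of type $\TBA$ or $\TC$, and each $B'_x$ is inclusion-minimal with $B'_x\le_{\TMD}^{P_x}B_x$. If every constraint of $\mathcal I$ has a tuple in $B'$, then $B'$ is 1-consistent.
\end{enumerate}
\end{lem}

\subsection{Auxiliary statements}

The first lemma allows us to exclude the type $\TBA$ from Theorem~\ref{THMIntersection}. An operation is \emph{cyclic} if cyclic shifts of its arguments do not change its value. A cyclic operation is a WNU.

\begin{lem}[cf.\ \cite{Minimal}]\label{LEMReduct}
Every Taylor algebra has a cyclic term operation $c$ with the following property. Put $b(x,y)=c(x,y,\dots,y)$. If $B$ is a subuniverse of $(A;c)$ and $C<_{\TBA}B$ in $(A;c)$, then $b(C,B)\cup b(B,C)\subseteq C$.
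\end{lem}

\begin{proof}
Fix a prime $p>|A|$. There is a cyclic term operation of arity $p$ \cite{BKcyclic}, and we choose one, $c$, that generates an inclusion-minimal clone. Let $f$ be a binary term operation of $(A;c)$ witnessing $C<_{\TBA}B$. Put
\begin{align*}
g(x_1,\dots,x_p)&=f(x_1,f(x_2,\dots f(x_{p-1},x_p)\dots)),\\
c'(x_1,\dots,x_p)&=c(g(x_1,\dots,x_p),g(x_2,\dots,x_p,x_1),\dots,g(x_p,x_1,\dots,x_{p-1})).
\end{align*}
On $B$ both operations take a value in $C$ as soon as one argument is in $C$. As $c'$ is cyclic, by minimality $c$ is given by a term in $c'$. Let $x_i$ occur in this term. By induction on the term, $c(a_1,\dots,a_p)\in C$ whenever $a_1,\dots,a_p\in B$ and $a_i\in C$. Since $c$ is cyclic, the same holds for every position $i$.
\end{proof}

Passing from $\mathbf A$ to $(A;c)$ can only add subuniverses, and therefore cannot decrease the Helly number. From now until the end of the proof of the upper bound in Theorem~\ref{THMHelly} \emph{we assume that $\mathbf A=(A;c)$.}

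\begin{lem}\label{LEMConflict}
Suppose
\begin{enumerate}
\item $P_1,\dots,P_k$ are nonempty subuniverses of $\mathbf A$ and $Q\le_{sd}P_1\times\dots\times P_k$;
\item $B_{i,\ell_i}<\dots<B_{i,1}<B_{i,0}=P_i$ is a chain for every $i\in[k]$;
\item $(r_1,\dots,r_k)$ is a coordinatewise minimal tuple such that $Q$ misses $\prod_iB_{i,r_i}$.
\end{enumerate}
Put $I=\{i\mid r_i>0\}$. Then $|I|\ge2$, and either all the steps $B_{i,r_i}<B_{i,r_i-1}$ with $i\in I$ have type $\TD$, or $|I|=2$ and both steps have type $\TC$.
\end{lem}

\begin{proof}
As $Q$ is subdirect, $|I|\ge2$. By minimality, Theorem~\ref{THMIntersection} applies to $\proj_I(Q)$. It remains to exclude that all the steps have type $\TBA$. Assume they do, and take distinct $i,j\in I$. Let $q\in Q$ lie in the product after $r_i$ is decreased by one, and let $q'\in Q$ lie in it after $r_j$ is decreased by one. By Lemma~\ref{LEMReduct} the tuple $b(q,q')\in Q$ lies in $\prod_lB_{l,r_l}$, a contradiction.
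\end{proof}

\section{Proof of the Helly theorem}\label{SECHelly}

After a few definitions we prove the formal version of Informal Claim~\ref{ICForks} and a lemma on tree-coverings. Then we prove Informal Claim~\ref{ICAcyclic} and finish with the counting argument.

\subsection{Additional definitions}

\textbf{Forks.}
A triple $(i,a,a')$ is \emph{a fork} of $R\subseteq A^n$ if there are $r,r'\in R$ that agree on the first $i-1$ coordinates and satisfy $r_i=a$, $r'_i=a'$. We allow $r=r'$, so two relations with the same forks have the same unary projections.

\textbf{Slices.}
For $i\in[n]$ and $X\subseteq A$ put $R[i,X]=\{r\in R\mid r_i\in X\}$. Sets of this form are \emph{the slices} of $R$. Different pairs $(i,X)$ may give the same slice. Let $\mathcal F$ be a family of subsets of $A^n$. \emph{The slice graph} of $R$ and $\mathcal F$ has the slices of $R$ as vertices, and has an arc $U\to V$ if $U\cap F\subseteq V$ for some $F\in\mathcal F$. We call it \emph{acyclic} if it has no directed cycles other than loops.

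\textbf{Paths.}
\emph{A path} $p$ in an instance is a sequence $z_1,K_1,z_2,\dots,K_l,z_{l+1}$, where $l\ge1$ and $z_j,z_{j+1}$ are different variables of the constraint $K_j$. It is \emph{closed} if $z_1=z_{l+1}$. Concatenation of paths is denoted by $pq$. The tree-covering $\Upsilon_p$ consists of one copy of each $K_j$, where the copies of $K_{j-1}$ and $K_j$ share a copy of $z_j$ and all other variables are distinct. The copies of $z_1$ in $K_1$ and of $z_{l+1}$ in $K_l$ are its \emph{first} and \emph{last} variables.

For a set $X$, let $X+p$ be the set of values of the last variable in the solutions of $\Upsilon_p$ whose first variable is in $X$. For a reduction $B$, define $X+_Bp$ in the same way using only solutions in $B$. Clearly,
$$X+_Bp\subseteq X+p,\qquad(X+p)+q=X+pq,\qquad(X+_Bp)+_Bq=X+_Bpq.$$

\subsection{Auxiliary statements}

\begin{lem}\label{LEMForks}
Suppose
\begin{enumerate}
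\item $S\subseteq R$ are subuniverses of $\mathbf A^n$ with the same forks;
\item $s\in R$ and $\{s_i\}\lll\proj_i(R)$ for every $i\in[n]$;
\item $(s_i,s_j)\in\proj_{i,j}(S)$ for all $i<j$.
\end{enumerate}
Then $s\in S$.
\end{lem}

\begin{proof}
Put $P_i=\proj_i(R)=\proj_i(S)$. Assume that $s\notin S$, and let $k$ be least such that $(s_1,\dots,s_k)$ is not in $Q=\proj_{[k]}(S)$. Then $k\ge2$. Denote $e=(s_1,\dots,s_{k-1})$ and $E=\proj_{[k-1]}(S)$, so that $e\in E$.

For every $i\in[k]$ fix a chain from $P_i$ to $\{s_i\}$, and choose $(r_1,\dots,r_k)$ and $I$ as in Lemma~\ref{LEMConflict}. Since $e\in E$, we have $k\in I$. Condition 3 shows that $|I|\ne2$. Hence all the steps with $i\in I$ have type $\TD$. Put $C_i=B_{i,r_i}$ and $B_i=B_{i,r_i-1}$ for $i\in I$, and $C_i=B_i=P_i$ for $i\in[k]\setminus I$. Let
$$\textstyle E_C=E\cap\prod_{i<k}C_i,\qquad E_B=E\cap\prod_{i<k}B_i.$$
Both sets contain $e$, and Lemma~\ref{LEMRelations}(a) gives $E_C\le_{\TMD}^EE_B\lll E$.

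View $Q$ as a subdirect binary relation between $E$ and $P_k$. It misses $E_C\times C_k$, and by the minimality of $r_k$ it meets $E_B\times B_k$. Choose $a$ with $(e,a)\in Q$. As $S\subseteq R$ and $s\in R$, the triple $(k,a,s_k)$ is a fork of $R$, and therefore of $S$. So $(e',a),(e',s_k)\in Q$ for some $e'\in E$. Thus, $(e,s_k)$ belongs to the rectangular closure of $Q$ and to $E_C\times C_k$. By Lemma~\ref{LEMRectangular}, $Q$ meets $E_C\times C_k$, a contradiction.
\end{proof}

The next lemma shows that a conflict between central subuniverses never depends on the reduction inside which it was found.

\begin{lem}\label{LEMTree}
Suppose
\begin{enumerate}
\item $\mathcal I$ is a 1-consistent instance whose domains $P_x$ are subuniverses of $\mathbf A$;
\item $B\lll P$ is a 1-consistent reduction of $\mathcal I$;
\item $V$ is a set of variables of a tree-covering $\Upsilon$ of $\mathcal I$;
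\item $T\in\{\TBA,\TC\}$ and $C_v<_TB_v$ for every $v\in V$;
\item $\Upsilon$ has no solution in $B$ with $v\in C_v$ for all $v\in V$.
\end{enumerate}
Then $T=\TC$, and there are distinct $u,v\in V$ such that $\Upsilon$ has no solution at all with $u\in C_u$ and $v\in C_v$.
\end{lem}

\begin{proof}
The solution set $Q$ of $\Upsilon$ is subdirect in the domains $P_v$. For every variable $v$ of $\Upsilon$ take a chain from $P_v$ to $B_v$, and for $v\in V$ append the step $C_v<_TB_v$. Choose a minimal tuple $(r_v)$ and the set $I$ as in Lemma~\ref{LEMConflict}. Since $B$ is 1-consistent, any value from $B_v$ of a single variable $v$ extends to a solution of $\Upsilon$ in $B$. Hence, for at least two variables $u,v\in V$ the numbers $r_u$ and $r_v$ point to the appended steps. These steps are not of type $\TD$, so Lemma~\ref{LEMConflict} gives $T=\TC$ and $I=\{u,v\}$.
\end{proof}

\subsection{Main statements}

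\begin{thm}\label{THMCommonTuple}
Suppose
\begin{enumerate}
\item $R$ is a nonempty subuniverse and $\mathcal F$ is a nonempty family of subuniverses of $\mathbf A^n$;
\item $R\cap F$ has the same forks as $R$ for every $F\in\mathcal F$;
\item the slice graph of $R$ and $\mathcal F$ is acyclic.
\end{enumerate}
Then some tuple of $R$ belongs to all members of $\mathcal F$.
\end{thm}

\begin{proof}
Put $P_i=\proj_i(R)$. Let $\mathcal I$ be the instance with variables $x_1,\dots,x_n$ and domains $P_1,\dots,P_n$ that has the constraint $R(x_1,\dots,x_n)$ and, for all $F\in\mathcal F$ and $i<j$, the constraint $\proj_{i,j}(R\cap F)$ on $(x_i,x_j)$. By condition 2 it is 1-consistent.

If a path $p$ from $x_i$ to $x_j$ has one constraint and $X\subseteq P_i$, then $R[i,X]\to R[j,X+p]$ is an arc of the slice graph. Hence a longer path gives a directed walk. By condition 3 a closed walk stays at one vertex, and we obtain the following property.
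\begin{enumerate}
\item[(P)] If $p$ is a path from $x_i$ to $x_j$, $q$ is a path from $x_j$ to $x_i$, $X\subseteq P_i$, and $X+pq=X$, then $R[i,X]=R[j,X+p]$.
\end{enumerate}

Choose an inclusion-minimal 1-consistent reduction $B\lll P$ of $\mathcal I$. It exists because $P$ itself is such a reduction. If every $B_i$ has one element $s_i$, then $s=(s_1,\dots,s_n)$ is a solution of $\mathcal I$. Lemma~\ref{LEMForks} applied to $S=R\cap F$ shows that $s\in F$ for every $F\in\mathcal F$, as required. So assume that $|B_i|>1$ for some $i$. We consider three cases and contradict the minimality of $B$ in each of them.

\medskip
Case 1. There is $C<_{\TBA}B_i$ for some $i$. By Lemma~\ref{LEMTree}, every tree-covering has a solution in $B$ in which all copies of $x_i$ take values in $C$. Replacing $B_i$ by $C$ and applying Lemma~\ref{LEMConsistent}(a), we get a smaller 1-consistent reduction $B'\lll P$.

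\medskip
Case 2. Some $B_i$ has a central subuniverse. Consider all pairs $(i,C)$ with $C<_{\TC}B_i$. If $p$ is a path from $x_i$ to $x_j$, then the solutions of $\Upsilon_p$ in $B$ form a relation that is subdirect in the reduced domains. By Lemma~\ref{LEMRelations}(b), the set $C+_Bp$ is equal to $B_j$ or is central in $B_j$. In the latter case we say that $(j,C+_Bp)$ is \emph{reachable} from $(i,C)$. Reachability is transitive, so we can choose $(i,C)$ that is reachable from every pair reachable from it.

We claim that $C+p$ meets $C$ for every closed path $p$ at $x_i$. Assume that it does not. Then $C'=C+_Bp$ is nonempty and disjoint from $C$, hence central in $B_i$. By the choice of $(i,C)$, there is a closed path $q$ at $x_i$ with $C'+_Bq=C$. Thus,
$$C+_Bpq=C.$$
In particular $C\subseteq C+pq$, so the sets $C+(pq)^k$ increase with $k$. Fix $k\ge1$ such that $X=C+(pq)^k$ satisfies $X+pq=X$. By (P) we have $R[i,X]=R[i,X+p]$. Since $X$ and $X+p$ are subsets of $\proj_i(R)$, they are equal. Therefore
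\begin{equation}\label{EQInclusion}
C'\subseteq C+p\subseteq X+p=X=C+(pq)^k.
\end{equation}
On the other hand, $C+_B(pq)^k=C$ is disjoint from $C'$. This means that $\Upsilon_{(pq)^k}$ has no solution in $B$ with the first variable in $C$ and the last one in $C'$. By Lemma~\ref{LEMTree} it has no such solution outside $B$ either. So $C+(pq)^k$ misses $C'$, which contradicts \eqref{EQInclusion} and proves the claim.

Now let $\Upsilon$ be any tree-covering, and let $u,v$ be distinct copies of $x_i$ in it. If they lie in the same component, then they are joined by a copy of some $\Upsilon_p$, where $p$ is a closed path at $x_i$. By the claim this part has a solution with $u,v\in C$, and it extends to $\Upsilon$. If they lie in different components, such a solution exists by 1-consistency. Hence, by Lemma~\ref{LEMTree}, $\Upsilon$ has a solution in $B$ in which all copies of $x_i$ take values in $C$. As in Case 1, Lemma~\ref{LEMConsistent}(a) gives a smaller reduction.

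\medskip
Case 3. No $B_i$ has a subuniverse of type $\TBA$ or $\TC$. Choose $r\in R\cap\prod_iB_i$. Let $B'_i$ be the intersection of $B_i$ with all its dividing subuniverses that contain $r_i$. If one block of a congruence gives a dividing subuniverse of $B_i$, then so does every block meeting $B_i$. Hence $B'_i$ is inclusion-minimal with $B'_i\le_{\TMD}^{P_i}B_i$. By Lemma~\ref{LEMExistence} we have $B'\ne B$ and $B'\lll P$. By Lemma~\ref{LEMConsistent}(b), it remains to find a tuple in $B'$ for every constraint of $\mathcal I$.

For the constraint $R$ we take $r$. Consider a constraint $\rho=\proj_{i,j}(R\cap F)$. Let $X\subseteq P_i$ and $X'\subseteq P_j$ be the two sides of the connected component of $\rho$ that contains $r_i$. Passing through $\rho$ sends $X$ to $X'$ and $X'$ back to $X$, so $R[i,X]=R[j,X']$ by (P). It follows that $r_j\in X'$, that is, $(r_i,r_j)$ is in the rectangular closure of $\rho$. Since $\rho$ meets $B_i\times B_j$, Lemma~\ref{LEMRectangular} shows that it meets $B'_i\times B'_j$.
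\end{proof}

For the lower bound, and again in Section~\ref{SECQCSP}, we use the standard description of algebras that are not Taylor.

\begin{lem}[\cite{BJ,BJK,MM}]\label{LEMNonTaylor}
Suppose a finite idempotent algebra has no WNU term operation. Then it has disjoint nonempty subsets $B_0,B_1$ such that $\bigcup_{q\in Q}B_{q_1}\times\dots\times B_{q_n}$ is a subuniverse of its $n$-th power for every $n$ and every $Q\subseteq\{0,1\}^n$.
\end{lem}

\begin{HellyAgain}
Suppose $\mathbf A$ is a finite idempotent algebra and $n\ge1$. If $\mathbf A$ is Taylor, then $h_{\mathbf A}(n)\le(|A|^2+2^{|A|+1})\cdot n$. Otherwise, $h_{\mathbf A}(n)\ge2^n$.
\end{HellyAgain}

\begin{proof}
Let $\mathbf A$ be Taylor, and let $\mathcal F$ be a family of subuniverses of $\mathbf A^n$ with empty intersection. For $R\subseteq A^n$ put
$$\mu(R)=(\text{number of forks of }R)+2\cdot(\text{number of slices of }R).$$
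Then $0\le\mu(R)\le(|A|^2+2^{|A|+1})\cdot n$. If $R'\subseteq R$, then every fork of $R'$ is a fork of $R$, and the slices of $R'$ are the intersections of $R'$ with the slices of $R$. So neither of the two numbers grows when $R$ shrinks.

We select members of $\mathcal F$ and denote by $R$ the intersection of the selected ones, starting with $R=A^n$. As long as $R\ne\varnothing$, condition 2 or condition 3 of Theorem~\ref{THMCommonTuple} fails.

If condition 2 fails for some $F$, we select $F$. This decreases $\mu(R)$ by at least 1.

If condition 3 fails, there is a cycle $U_1\to\dots\to U_r\to U_1$ through $r\ge2$ different slices. We select one witness from $\mathcal F$ for each arc. The sets $U_1,\dots,U_r$ have equal intersections with the new relation, so $\mu(R)$ decreases by at least $2(r-1)\ge r$.

Thus, we reach $R=\varnothing$ after selecting at most $\mu(A^n)$ members of $\mathcal F$.

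If $\mathbf A$ is not Taylor, apply Lemma~\ref{LEMNonTaylor} to the $2^n$ sets $Q=\{0,1\}^n\setminus\{q\}$. The resulting subuniverses have empty intersection, while every proper subfamily has a common tuple.
\end{proof}

\section{Quantified constraints}\label{SECQCSP}

In this section $\Gamma$ is a finite constraint language on $A$, and a constraint may repeat variables. We first unfold a sentence into an instance of the CSP. Then we prove the upper and the lower bounds, and put them together.

\subsection{Definitions}

\textbf{Plays and unfoldings.}
Every instance of $\QCSP^\exists_t(\Gamma)$ can be written as
$$\Phi=\exists X_0\,\forall Y_1\,\exists X_1\dots\forall Y_k\,\exists X_k\;\varphi,\qquad k=\lfloor t/2\rfloor.$$
\emph{A play} is a sequence $y=(y_1,\dots,y_k)$, where $y_j$ assigns values to the block $Y_j$. For a set $\Omega$ of plays we define an instance $\Phi[\Omega]$ of $\CSP(\Gamma)$. Its variables are the copies $x^{(y_1,\dots,y_j)}$, where $x\in X_j$ and $(y_1,\dots,y_j)$ is a prefix of a play in $\Omega$. For every $y\in\Omega$ and every guarded constraint whose guard holds on $y$, the instance contains the right-hand side of this constraint applied to the copies given by the prefixes of $y$. If $\Omega$ is the set of all plays, then the solutions of $\Phi[\Omega]$ are exactly the winning strategies of the existential player. Hence $\Phi$ is false if and only if $\Phi[\Omega]$ is unsatisfiable for some $\Omega$.

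\textbf{Cores.}
We use the following standard facts \cite{BJK}. Choose a unary polymorphism $e$ of $\Gamma$ with the smallest image $A'$ and with $e\circ e=e$. Let $\Gamma'$ consist of the restrictions of the relations of $\Gamma$ to $A'$. Every unary polymorphism of $\Gamma'$ is a permutation of $A'$, and its inverse is again a polymorphism. Applying $e$ turns a solution or a winning strategy into one with values in $A'$. Finally, $\Gamma$ has a WNU polymorphism if and only if $\Gamma'$ has an idempotent one.

\subsection{Upper bounds}

\begin{thm}\label{THMFewPlays}
Suppose $\Gamma$ has a WNU polymorphism, and $\Phi$ is a false instance of $\QCSP^\exists(\Gamma)$ with $k$ universal blocks and $n\ge1$ existential variables. Then $\Phi[\Omega]$ is unsatisfiable for a set $\Omega$ of at most $(cn)^k$ plays, where $c=|A|^2+2^{|A|+1}$.
\end{thm}

\begin{proof}
Let $w$ be an idempotent WNU polymorphism of $\Gamma'$. Choose an inclusion-minimal $\Omega$ such that $\Phi[\Omega]$ is unsatisfiable. Let $u=(y_1,\dots,y_j)$, where $0\le j<k$, be a prefix of a play in $\Omega$. Let $V$ be the set of all $v$ such that $(u,v)$ is also such a prefix. It suffices to prove that $|V|\le cn$.

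For $v\in V$ let $\Omega_v$ consist of the plays in $\Omega$ that begin with $(u,v)$, and let $\Omega_{\mathrm{out}}$ consist of those that do not begin with $u$. Let $Z$ be the set of the copies of variables from $X_0,\dots,X_j$ given by the prefixes of $u$. Then $|Z|\le n$, and any two of the instances $\Phi[\Omega_v]$ and $\Phi[\Omega_{\mathrm{out}}]$ share only variables from $Z$.

Let $F_v$ be the set of all assignments $Z\to A'$ that can be completed to a solution of $\Phi[\Omega_v]$ with values in $A'$. Define $F_{\mathrm{out}}$ in the same way from $\Omega_{\mathrm{out}}$. These sets are subuniverses of $(A';w)^Z$. A common element would allow us to glue the solutions into a solution of $\Phi[\Omega]$, so their intersection is empty. By Theorem~\ref{THMHelly}, at most $cn$ of them have empty intersection (if $Z=\varnothing$, one of them is empty). If some $F_v$ were not among these, then $\Phi[\Omega\setminus\Omega_v]$ would have no solution in $A'$, and hence none in $A$. This contradicts the minimality of $\Omega$. Therefore $|V|\le cn$.
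\end{proof}

\begin{lem}\label{LEMFiniteDuality}
If $\Gamma$ has finite duality, then $\QCSP^\exists(\Gamma)$ is in P.
\end{lem}

\begin{proof}
Let $N$ be the constant from the definition of finite duality. A sentence $\Phi$ is false if and only if there are guarded constraints $G_1,\dots,G_N$ and plays $y^1,\dots,y^N$, with repetitions allowed, such that the guard of $G_l$ holds on $y^l$ and the $N$ resulting constraints of the unfolding are unsatisfiable.

We try all choices of $G_1,\dots,G_N$ and of numbers $d_{lm}\in\{0,\dots,k\}$ for $l,m\in[N]$, and check two conditions. First, there must be plays $y^l$ that satisfy the guards of the $G_l$ and such that $y^l$ and $y^m$ agree on the first $d_{lm}$ blocks. This is a system of equalities between variables and constants. Second, take $N$ disjoint copies of the existential variables, put the right-hand side of $G_l$ on the $l$-th copy, and identify the $l$-th and the $m$-th copy of $x\in X_j$ whenever $j\le d_{lm}$. These $N$ constraints must be unsatisfiable.

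If both conditions hold, then $\Phi$ is false, because further agreement between the plays only identifies more variables. If $\Phi$ is false, they hold when $d_{lm}$ is the length of the common prefix of $y^l$ and $y^m$. There are polynomially many choices, and each is checked in polynomial time.
\end{proof}

\subsection{Lower bounds}

In this subsection $|A|\ge2$, since every language on one element has finite duality. We fix an element $0\in A$. A universal variable is read as false if it equals $0$ and as true otherwise.

Let $G$ be a graph with two different distinguished vertices $\alpha$ and $\beta$. We define an instance $\mathcal I(G)$ of $\CSP(\Gamma)$. Every vertex $v$ has the variables $v[a,b]$ for $a,b\in A$, where we identify $\alpha[a,b]$ with $\alpha[a,b']$ and $\beta[a,b]$ with $\beta[a',b]$ for all $a,a',b,b'$. Every edge $\{u,v\}$ contributes all the constraints
$$R(z_1[a_1,b_1],\dots,z_m[a_m,b_m]),$$
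where $R\in\Gamma$, both $(a_1,\dots,a_m)$ and $(b_1,\dots,b_m)$ are in $R$, and $z_1,\dots,z_m\in\{u,v\}$. For a path from $\alpha$ to $\beta$ this is the construction of Larose, Loten and Tardif, which Larose and Tesson \cite{LT} used to encode connectivity.

\begin{lem}[\cite{LLT}, Theorems 2.5 and 4.7]\label{LEMPinch}
If $\mathcal I(G)$ is satisfiable for some path $G$ from $\alpha$ to $\beta$, then $\Gamma$ has finite duality.
\end{lem}

\begin{lem}\label{LEMcoNPHard}
Suppose $\Gamma$ does not have finite duality. Then $\QCSP_2^\exists(\Gamma)$ is coNP-hard and $\QCSP^\exists(\Gamma)$ is PSPACE-hard.
\end{lem}

\begin{proof}
If $\alpha$ and $\beta$ are connected in $G$, then $\mathcal I(G)$ is unsatisfiable by Lemma~\ref{LEMPinch}. Otherwise, we get a solution by putting $v[a,b]=a$ on the component of $\alpha$ and $v[a,b]=b$ elsewhere. Below, quantifying a vertex means quantifying all its variables, and guarding an edge means guarding all its constraints. The full unfolding of such a sentence is $\mathcal I(G)$ for a graph $G$ on the copies of the vertices.

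Let $\psi(y_1,\dots,y_k)$ be a CNF with $r\ge1$ clauses. Take vertices $p_0,\dots,p_r$. For every $i\in[r]$ and every equality $y_j=a$ that makes the $i$-th clause true, add the edge $\{p_{i-1},p_i\}$ guarded by this equality. On a given play, $p_0$ and $p_r$ are connected if and only if $\psi$ holds. With $p_0=\alpha$, $p_r=\beta$ and the prefix $\forall y_1\dots y_k\,\exists p_0\dots p_r$, the sentence is true if and only if $\psi$ is unsatisfiable. This proves the first claim.

For the second claim we use the usual doubling of paths. Given a Boolean sentence $Q_1y_1\dots Q_ky_k\,\psi$, take the prefix
$$\exists u_0v_0m_1\;\forall y_1\;\exists u_1v_1m_2\;\dots\;\forall y_k\;\exists u_kv_kp_1\dots p_{r-1},$$
where $u_0=\alpha$ and $v_0=\beta$. Add the guarded edges above with $p_0=u_k$ and $p_r=v_k$. If $Q_j=\exists$, add the unguarded edges $\{u_{j-1},u_j\}$ and $\{v_j,v_{j-1}\}$. If $Q_j=\forall$, add $\{u_{j-1},u_j\}$ and $\{v_j,m_j\}$ with the guard $y_j=0$, and add $\{m_j,u_j\}$ and $\{v_j,v_{j-1}\}$ with the guard $y_j=a$ for each $a\ne0$.

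The part of the unfolded graph that belongs to a prefix $(y_1,\dots,y_j)$ is attached to the rest only through its copies of $u_j$ and $v_j$. The parts for the different values of $y_j$ are joined in parallel if $Q_j=\exists$. If $Q_j=\forall$, the part for the false value is joined in series with the parallel join of the parts for the true values. By downward induction on $j$, the copies of $u_j$ and $v_j$ are connected inside their part if and only if $Q_{j+1}y_{j+1}\dots Q_ky_k\,\psi$ holds on the prefix. So our sentence is true if and only if the Boolean sentence is false.
\end{proof}

\begin{lem}\label{LEMHierarchyHard}
Suppose $\Gamma$ has no WNU polymorphism. Then evaluation of quantified 3-CNF sentences whose last block is existential reduces in polynomial time to $\QCSP^\exists(\Gamma)$, keeping the number of blocks.
\end{lem}

\begin{proof}
Apply Lemma~\ref{LEMNonTaylor} to the algebra on $A'$ of all idempotent polymorphisms of $\Gamma'$, and choose $b_0\in B_0$ and $b_1\in B_1$. The relation that this lemma assigns to a ternary clause is invariant. Hence it has a primitive positive definition from $\Gamma'$, equality, and the constraints $x=a$ with $a\in A'$ \cite{Geiger}. No two coordinates of the relation are always equal, so equalities between variables can be removed from the definition by identifying variables.

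We transform a given Boolean sentence in two stages. In the first stage the existential variables range over $A'$. For every universal variable $y$ we add a variable $\hat y$ to the next existential block, with the guarded constraints $(y=0)\Rightarrow(\hat y=b_0)$ and $(y=a)\Rightarrow(\hat y=b_1)$ for all $a\in A\setminus\{0\}$. We replace $y$ by $\hat y$ in the clauses, replace each clause by its definition, and quantify the auxiliary variables in the last block. The resulting sentence $\Phi_1$ has the same truth value as the Boolean one.

In the second stage we remove the constraints $x=a$. We cannot use equality under a guard, and we avoid it as in \cite{Thornton}. Add variables $c_a$, $a\in A'$, to the first existential block. Let $H$ be the set of all constraints $R(c_{a_1},\dots,c_{a_m})$ with $R\in\Gamma$ and $(a_1,\dots,a_m)\in R\cap(A')^m$. Add $H$ without a guard. Replace every constraint $x=a$ by a copy of $H$ in which $x$ is substituted for $c_a$, keeping its guard. Finally, read the relations of $\Gamma'$ as the corresponding relations of $\Gamma$. We obtain an instance $\Phi_2$ of $\QCSP^\exists(\Gamma)$.

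A winning strategy for $\Phi_1$ gives one for $\Phi_2$ by putting $c_a=a$. Conversely, take a winning strategy for $\Phi_2$ with values in $A'$. The map $a\mapsto c_a$ is a unary polymorphism $\gamma$ of $\Gamma'$, and it is known from the first existential move on. Applying $\gamma^{-1}$ to all existential values, we get a winning strategy with $c_a=a$. Whenever the guard of a former constraint $x=a$ holds, the map that sends $a$ to the value of $x$ and fixes the rest of $A'$ is a polymorphism of $\Gamma'$. It must be a permutation, so $x=a$. Thus, the strategy wins $\Phi_1$.
\end{proof}

\subsection{Proof of the main results}

\begin{MainAgain}
Suppose $\Gamma$ is a finite set of relations on a finite set and $t\ge2$.
\begin{enumerate}
\item If $\Gamma$ has finite duality, then $\QCSP^\exists(\Gamma)$, and hence $\QCSP_t^\exists(\Gamma)$, is in P.
\item If $\Gamma$ has a WNU polymorphism but not finite duality, then $\QCSP_t^\exists(\Gamma)$ is coNP-complete.
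\item If $\Gamma$ has no WNU polymorphism, then $\QCSP_t^\exists(\Gamma)$ is $\Sigma_t^P$-complete for odd $t$ and $\Pi_t^P$-complete for even $t$.
\end{enumerate}
In cases 2 and 3, $\QCSP^\exists(\Gamma)$ is PSPACE-complete.
\end{MainAgain}

\begin{proof}
Case 1 is Lemma~\ref{LEMFiniteDuality}. Suppose $\Gamma$ has a WNU polymorphism. To certify that a sentence $\Phi$ with $n$ existential variables is false, we guess a set $\Omega$ of at most $(cn)^{\lfloor t/2\rfloor}$ plays and verify that $\Phi[\Omega]$ is unsatisfiable. The set exists by Theorem~\ref{THMFewPlays}, and the verification takes polynomial time by Theorem~\ref{THMCSP}. So the problem is in coNP, and Lemma~\ref{LEMcoNPHard} gives the hardness claims of case 2.

In case 3 the hardness claims follow from Lemma~\ref{LEMHierarchyHard}, since evaluation of quantified 3-CNF sentences is complete for the stated classes \cite{Stockmeyer,Wrathall}. Membership in $\Sigma_t^P$, $\Pi_t^P$ and PSPACE is immediate from the definitions.
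\end{proof}

\begin{StandardAgain}
Suppose $\Gamma$ has an idempotent WNU polymorphism. Then $\QCSP_t(\Gamma)$ is in coNP for every $t$.
\end{StandardAgain}

\begin{proof}
Let $\Delta$ be $\Gamma$ together with all constant relations. The idempotent WNU is a polymorphism of $\Delta$. For every universal variable $y$ of a given sentence, add a variable $\hat y$ to the next existential block, replace $y$ by $\hat y$ in all constraints, and add the guarded constraints $(y=a)\Rightarrow(\hat y=a)$ for all $a\in A$. This reduces $\QCSP_t(\Gamma)$ to $\QCSP_t^\exists(\Delta)$, which is in coNP by Theorem~\ref{THMMain} for $t\ge2$ and in P by Theorem~\ref{THMCSP} for $t=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Minimal} L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik, and D.~Zhuk. Minimal Taylor algebras as a common framework for the three algebraic approaches to the CSP. In \emph{LICS}, 2021.

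\bibitem{BKcyclic} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Logical Methods in Computer Science}, 8(1), 2012.

\bibitem{BKwidth} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{Journal of the ACM}, 61(1), 2014.

\bibitem{BIMMVW} J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard. Varieties with few subalgebras of powers. \emph{Transactions of the AMS}, 362(3):1445--1473, 2010.

\bibitem{Games} F.~B\"orner, A.~Bulatov, H.~Chen, P.~Jeavons, and A.~Krokhin. The complexity of constraint satisfaction games and QCSP. \emph{Information and Computation}, 207(9), 2009.

\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem{BD} A.~Bulatov and V.~Dalmau. A simple algorithm for Mal'tsev constraints. \emph{SIAM Journal on Computing}, 36(1):16--27, 2006.

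\bibitem{BJ} A.~Bulatov and P.~Jeavons. Algebraic structures in combinatorial problems. Technical report, TU Dresden, 2001.

\bibitem{BJK} A.~Bulatov, P.~Jeavons, and A.~Krokhin. Classifying the complexity of constraints using finite algebras. \emph{SIAM Journal on Computing}, 34(3), 2005.

\bibitem{ChenRestricted} H.~Chen. Existentially restricted quantified constraint satisfaction. \emph{Information and Computation}, 207(3), 2009.

\bibitem{ChenSurvey} H.~Chen. Meditations on quantified constraint satisfaction. In \emph{Logic and Program Semantics}, Springer, 2012.

\bibitem{Geiger} D.~Geiger. Closed systems of functions and predicates. \emph{Pacific Journal of Mathematics}, 27(1), 1968.

\bibitem{LLT} B.~Larose, C.~Loten, and C.~Tardif. A characterisation of first-order constraint satisfaction problems. \emph{Logical Methods in Computer Science}, 3(4), 2007.

\bibitem{LT} B.~Larose and P.~Tesson. Universal algebra and hardness results for constraint satisfaction problems. \emph{Theoretical Computer Science}, 410(18), 2009.

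\bibitem{MM} M.~Mar\'oti and R.~McKenzie. Existence theorems for weakly symmetric operations. \emph{Algebra Universalis}, 59, 2008.

\bibitem{Stockmeyer} L.~Stockmeyer. The polynomial-time hierarchy. \emph{Theoretical Computer Science}, 3(1), 1976.

\bibitem{Thornton} R.~Thornton. An algebraic approach to Borel CSPs. arXiv:2203.16712, 2022.

\bibitem{Wrathall} C.~Wrathall. Complete sets and the polynomial-time hierarchy. \emph{Theoretical Computer Science}, 3(1), 1976.

\bibitem{ZhukJACM} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{Journal of the ACM}, 67(5), 2020.

\bibitem{ZhukStrong} D.~Zhuk. Strong subalgebras and the constraint satisfaction problem. \emph{Journal of Multiple-Valued Logic and Soft Computing}, 36, 2021.

\bibitem{ZhukSimplified} D.~Zhuk. A simplified proof of the CSP Dichotomy Conjecture and XY-symmetric operations. arXiv:2404.01080, 2024.

\bibitem{ZhukQCSP} D.~Zhuk. $\Pi_2^P$ vs PSpace dichotomy for the quantified constraint satisfaction problem. In \emph{FOCS}, 2024.

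\bibitem{Monsters} D.~Zhuk and B.~Martin. QCSP monsters and the demise of the Chen conjecture. \emph{Journal of the ACM}, 69(5), 2022.

\end{thebibliography}

\end{document}
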